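\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Barrier-free Measurement of the Local Chemical Potential\\
and an Exact Law for the Intrinsic Hall Resistance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
We prove that a voltage probe joined to a phase-coherent conductor through an opening of width $2a$ in a hard wall reads the local chemical potential of the unprobed conductor with an error $O(a^2)$. This holds to all orders in the coupling, for general geometry, disorder and magnetic field, and for any number of terminals and probes. It is uniform in the strength of a tunnel barrier in the opening, and the barrier may be absent. We find the $a^2$ term and show that no barrier removes it. We then evaluate the quantity being measured. A hard-wall wire of width $W$, with $n_L$ electrons per unit length, has the intrinsic Hall resistance $B/(e\,\partial n_L/\partial W)$ at every field. Exact statements on quenching and quantisation follow, together with a sum rule and an extension to finite bias and temperature.
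\end{abstract}
\end{titlepage}

A voltage measured on a phase-coherent conductor is a property of the conductor and the probes together. A probe $l$ draws no net current, so in linear response at zero temperature its chemical potential $\mu_l$ is fixed by B\"uttiker's condition \cite{buttiker}
\begin{equation}
\sum_{t\ne l}T_{lt}\,(\mu_t-\mu_l)=0 .
\label{stop}
\end{equation}
The sum runs over all other reservoirs, and the transmission coefficients $T_{lt}$ are those of the whole structure. The local chemical potential (LCP) \cite{entin,cb93} refers to the conductor alone:
\begin{equation}
\mu({\bf r})=\frac{\sum_t p_t({\bf r})\,\mu_t}{\sum_t p_t({\bf r})},
\qquad p_t({\bf r})=\sum_{m\in t}|\psi_m({\bf r})|^2 .
\label{lcp}
\end{equation}
Here $t$ runs over the current terminals, and $\psi_m$ is the scattering state with unit incident flux in channel $m$. Resistances formed from Eq.~(\ref{lcp}) are called intrinsic. One would like to know when a probe measures them, how accurately it does so, and what their values are.

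The usual route to a non-invasive probe is weak coupling \cite{engquist}. Chu and Butcher \cite{cb94} used the weak-link model of Peeters \cite{peeters} and of Akera and Ando \cite{akera89}, in which a clean wire is joined to parabolic leads through high barriers. They showed that Eq.~(\ref{stop}) tends to Eq.~(\ref{lcp}) when the confinement frequency $\omega_p$ of the leads also becomes large, and they computed the Hall resistance numerically. Their argument keeps only the leading order in both limits. Also, with a common band bottom, a lead has no open mode once $\hbar\omega_p/2$ exceeds the Fermi energy.

Gramespacher and B\"uttiker \cite{gb97} extended the result to arbitrary multiterminal conductors. They worked to lowest order in a tunnelling Hamiltonian and obtained the LCP by taking the contact to be a single bond. Later work treats finite bias and interactions \cite{gb98,shastry}, and the next order in the coupling for a one-dimensional wire \cite{aita}. The weak-probe formula remains in use for Hall voltages \cite{sela}. These treatments postulate the coupling, and do not bound the error made by an actual opening of finite width.

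In this paper we start from the Schr\"odinger equation with such an opening. We prove that the probe reads the LCP up to $O(a^2)$ whatever the barrier, and we find the leading error, Eqs.~(\ref{main}) and (\ref{second}). The method builds on Rayleigh's treatment of small apertures \cite{rayleigh}, which has been applied to tunnel point contacts \cite{avotina}. We then obtain the intrinsic Hall resistance of a hard-wall wire in closed form, Eq.~(\ref{hall}), and derive its consequences.

Our model consists of non-interacting, spin-degenerate electrons with $H=(-i\nabla-{\bf A})^2+U$. We set $\hbar=2m^*=1$ and absorb the charge into ${\bf A}$. The conductor is a planar region with hard walls and finitely many straight leads. The potential and the field are smooth and bounded. They are arbitrary in a bounded region and translation invariant along each lead. Each probe is a separate system of the same kind, all of whose leads go to one reservoir.

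Probe $l$ touches the conductor at a point ${\bf r}_l$, and these points are distinct. Within a distance $2r_0$ of ${\bf r}_l$, in local coordinates, the conductor fills $y<0$ and the probe fills $y>0$. The thin wall between them has a slit $|x|<a$, with $a<r_0/2$, which carries a barrier $\alpha\,\delta(y)$ with $0\le\alpha<\infty$. Near each contact we use the gauge ${\bf A}=(A_x,0)$ with $A_x(x,0)=0$, so that $|{\bf A}|\le C|y|$.

By the \emph{closed system} we mean the conductor and probes with all slits shut. We assume that the Fermi energy $E$ is neither a threshold nor a bound-state energy of the closed system. Its outgoing Green operator $G$ then exists and is bounded between square-integrable functions on bounded regions. Throughout, $C$ and the constants in $O(\cdot)$ may depend on the closed system and on $E$, but \emph{not on $a$ or $\alpha$}.

Let $\psi_m$ and $S^0$ be the scattering states and scattering matrix of the closed system, and let $\phi_m(x)$ be the inward normal derivative of $\psi_m$ on the wall. At a contact point put
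\[
\nu_t=\sum_{m\in t}|\phi_m|^2,\qquad \nu=\sum_t\nu_t,\qquad
\nu_p=\sum_{m\in l}|\phi_m|^2 .
\]
We assume that $\nu$ and $\nu_p$ are non-zero. Since $p_t\simeq y^2\nu_t$ near the wall, the LCP there is $\mu({\bf r}_l)=\sum_t\nu_t\mu_t/\nu$.

We first reduce the scattering problem exactly to an equation on the slits. Given a function $u$ on the slits, let $\Psi[u]$ be the outgoing solution that equals $u$ on both faces of each slit and vanishes on the rest of the walls. Let $\Lambda u$ be the sum of its outward normal derivatives on the two faces. With the slits open, the state incident in channel $m$ is $\psi_m+\Psi[u]$, and the matching condition at the barrier is $(\Lambda+\alpha)u=\phi_m$.

The combination $\sum_{m'}\bar S^0_{nm'}\psi_{m'}$ has unit outgoing amplitude in channel $n$ and none in any other. Apply Green's identity to it and $\Psi[u]$. The leads contribute $i$ times the amplitude of $\Psi[u]$ in channel $n$, the slits contribute $\sum_{m'}S^0_{nm'}\langle\phi_{m'},u\rangle$, and the sum is zero. Hence the full scattering matrix is
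\begin{equation}
S=S^0(1+iX),\qquad X_{mm'}=\langle\phi_m,K\phi_{m'}\rangle,\qquad
K=(\Lambda+\alpha)^{-1}.
\label{S}
\end{equation}
The matrix $S^0$ has a separate unitary block for each probe, so
\begin{equation}
T_{lt}=\sum_{m\in l}\sum_{m'\in t}|X_{mm'}|^2 .
\label{T}
\end{equation}

On a single slit we compare $\Lambda+\alpha$ with $L=2|\partial_x|+\alpha$. Here $|\partial_x|$ multiplies the Fourier transform $\hat u(k)$ of $u$, extended by zero, by $|k|$. We use the norm $\|u\|^2=\langle u,Lu\rangle$ and write $\kappa=\langle1,L^{-1}1\rangle$. The form $\langle u,|\partial_x|u\rangle$ is the least Dirichlet integral of any extension of $u$ to a half plane, so replacing $u$ by $|u|$ does not increase $\|u\|$. It follows that $L^{-1}1$, the unique minimiser of $\|u\|^2-2\,{\rm Re}\langle1,u\rangle$, is non-negative. It also follows, by the Cauchy--Schwarz inequality, that
\begin{equation}
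\|u\|_1\equiv\int|u|\,dx\le\kappa^{1/2}\|u\| .
\label{l1}
\end{equation}
The classical slit solutions, valid for $|x|<a$, are
\begin{equation}
|\partial_x|\sqrt{a^2-x^2}=1,\qquad |\partial_x|\big(x\sqrt{a^2-x^2}\big)=2x .
\label{slit}
\end{equation}
They give $\kappa=\pi a^2/4$ at $\alpha=0$, and therefore $\kappa\le\pi a^2/4$ for all $\alpha$.

The estimate we need is that, for $u$ and $u_1$ on the same slit,
\begin{equation}
|\langle u_1,(\Lambda+\alpha-L)u\rangle|\le C\epsilon\,\|u_1\|\,\|u\|,
\qquad \epsilon=a^2\ln(r_0/a).
\label{key}
\end{equation}
It is enough to show that each face contributes $|\partial_x|$ to $\Lambda$ with this accuracy. Take the face $y>0$. Let $\tilde u$ be the harmonic extension of $u$, whose Fourier transform is $\hat u(k)e^{-|k|y}$. Let $\eta$ be a smooth cut-off equal to $1$ for $r<r_0$ and supported in $r<2r_0$. Put $w=\eta\tilde u$ and $\rho=(H-E)w$, and define $w_1$ and $\rho_1$ in the same way from $u_1$. Then $\Psi[u]=w-G\rho$ on this side. If $Q$ denotes the sesquilinear form of $H-E$, integration by parts shows that this face contributes
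\begin{equation}
Q(w_1,w-G\rho)=Q(w_1,w)-\langle\rho_1,G\rho\rangle
\label{face}
\end{equation}
to $\langle u_1,\Lambda u\rangle$. The last step uses the vanishing of $G\rho$ on the wall.

Both terms are controlled by
\begin{align*}
M(u)^2&=\int_{0<y<2r_0}\big(|\tilde u|^2+y^2|\nabla\tilde u|^2\big)\,dx\,dy\\
&\le C\int|\hat u(k)|^2\min(r_0,|k|^{-1})\,dk\;\le\;C\epsilon\|u\|^2 .
\end{align*}
The first inequality comes from Plancherel's theorem. For the second, use $|\hat u|\le\|u\|_1$ and Eq.~(\ref{l1}) when $|k|<1/a$, and $|k|^{-1}\le a^2|k|$ when $|k|>1/a$.

For $r>r_0$ the Poisson formula gives $|\tilde u|\le C\|u\|_1/r$ and $|\nabla\tilde u|\le C\|u\|_1/r^2$. The cut-off therefore changes the Dirichlet integral by $O(\|u_1\|_1\|u\|_1)$. Because $|{\bf A}|\le Cy$, all the other terms of $Q(w_1,w)$ are $O(M(u_1)M(u))$. Because $\tilde u$ is harmonic, $\rho$ contains no second derivative of it, and so $\|\rho\|_{L^2}\le C[M(u)+\|u\|_1]$. Expression (\ref{face}) thus equals $\langle u_1,|\partial_x|u\rangle+O(\epsilon\|u_1\|\,\|u\|)$, which proves Eq.~(\ref{key}).

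Between two different slits the kernel of $\Lambda$ is a double normal derivative of $G$ at separated points, and is bounded. By Eq.~(\ref{l1}), these blocks of $\Lambda$ have norm $O(\kappa)$. For small $a$ the Neumann series for $K$ about $L^{-1}$ therefore converges, uniformly in $\alpha$. Equation~(\ref{l1}) also shows that the functional $u\mapsto\langle f,u\rangle$ has norm at most $\kappa^{1/2}\sup|f|$. Let $K_l$ be the inverse of the diagonal block of $\Lambda+\alpha$ on slit $l$. Then, for $|f|,|g|\le1$,
\begin{equation}
\begin{gathered}
|\langle f,L^{-1}g\rangle|\le\kappa,\qquad
\langle f,(K_l-L^{-1})g\rangle=O(\kappa\epsilon),\\
\Big\langle f,\Big(K-\bigoplus_lK_l\Big)g\Big\rangle=O(\kappa^2).
\end{gathered}
\label{bounds}
\end{equation}

Now expand smooth functions $f$ and $g$ about the centre of the slit. We keep the constant term exactly, with its coefficient $\kappa_l=\langle1,K_l1\rangle=\kappa[1+O(\epsilon)]$. Every other term contains a factor $x=O(a)$, so in those terms $K_l$ may be replaced by $L^{-1}$ at a cost $O(\kappa\epsilon a)$. The terms linear in $x$ then vanish, because $L$ commutes with reflection. This leaves
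\begin{equation}
\langle f,K_lg\rangle=\kappa_l\Big[\bar fg+a^2\big(c_1\bar f'g'+c_2\bar fg''+c_2\bar f''g\big)+O(a\epsilon)\Big],
\label{amp}
\end{equation}
where the functions are evaluated at $x=0$ and
\[
c_1=\frac{\langle x,L^{-1}x\rangle}{a^2\kappa},\qquad
c_2=\frac{\langle x^2,L^{-1}1\rangle}{2a^2\kappa}.
\]
These coefficients are positive continuous functions of $\alpha a$ alone. With no barrier, Eq.~(\ref{slit}) gives $c_1=c_2=1/8$. As $\alpha a\to\infty$, $\alpha L^{-1}$ tends strongly to the identity, so $c_1\to1/3$ and $c_2\to1/6$. Both are therefore bounded away from zero. The corrections of relative order $a^2\ln(r_0/a)$ all lie in $\kappa_l$, which is common to all channels and cancels from the reading.

Equations (\ref{S}), (\ref{T}), (\ref{bounds}) and (\ref{amp}) give
\[
T_{lt}=|\kappa_l|^2\,[\nu_p\nu_t+O(a^2)],\qquad
T_{ll'}=O(\kappa^4),\qquad T_{tt'}=T^0_{tt'}+O(\kappa),
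\]
for current terminals $t,t'$ and distinct probes $l,l'$. By Eq.~(\ref{stop}), each $\mu_l$ is a weighted mean of the other potentials, with positive weight on the current terminals. All readings therefore lie between the extreme $\mu_t$, whose difference we call $\Delta\mu$. Substitution in Eq.~(\ref{stop}) yields our first result.

\emph{There are constants $a_0>0$ and $C$ such that, for all $a<a_0$ and all $\alpha\ge0$, with all the probes open at once,}
\begin{equation}
|\mu_l-\mu({\bf r}_l)|\le Ca^2\Delta\mu,\qquad |T_{tt'}-T^0_{tt'}|\le Ca^2 .
\label{main}
\end{equation}
In particular, every four-terminal resistance measured with these probes equals its intrinsic value up to $O(a^2)$.

With a single probe the last term of Eq.~(\ref{bounds}) is absent. Squaring Eq.~(\ref{amp}) then shows that $T_{lt}$ equals $\nu_t+a^2\sigma_t+O(a\epsilon)$ times a factor independent of $t$, where
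\[
\sigma_t=2\,{\rm Re}\sum_{m\in t}\bar\phi_m\big(c_1\beta\phi_m'+c_2\phi_m''\big),
\qquad \beta=\frac1{\nu_p}\sum_{m\in l}\phi_m\bar\phi_m' .
\]
Consequently, again uniformly in $\alpha$,
\begin{equation}
\mu_l=\mu({\bf r}_l)+\frac{a^2}{\nu}\sum_t\sigma_t\,[\mu_t-\mu({\bf r}_l)]
+O\big(a^3\ln(r_0/a)\big)\,\Delta\mu .
\label{second}
\end{equation}
To this order the interior of the probe enters only through the number $\beta$.

The wall need not be thin. Replace the slit and its barrier by a channel $|x|<a$, $0<y<\lambda a$, with hard sides and potential $a^{-2}U_0(x/a,y/a)$. Here $\lambda>0$ is fixed, and $U_0\ge0$ is fixed, bounded and even in $x$. This includes a pinched-off section of parabolic lead. The unknown $u$ now has a component on each mouth. We take $L$ to be $|\partial_x|$ on each mouth plus the form $\min\int(|\nabla w|^2+a^{-2}U_0|w|^2)$, the minimum being over channel functions with these boundary values. In the channel we use a gauge with $A_x=0$ and $A_y=O(a)$. Since $\|w\|_{L^2}\le Ca\|\nabla w\|_{L^2}$ there, the field and the energy change the channel form by a relative amount $O(a^2)$. Thus Eq.~(\ref{key}) still holds.

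The new $L$ is reflection symmetric, and its form does not increase under $u\to|u|$. Its inverse has a matrix element between the constant functions on the two mouths that is proportional to $a^2$ by scaling, and positive by the maximum principle. This element replaces $\kappa$ in Eq.~(\ref{amp}). Equations (\ref{main}) and (\ref{second}) follow as before, with $a_0$, $C$, $c_1$ and $c_2$ now depending on $\lambda$ and $U_0$.

We turn to the Hall resistance that these probes measure. Consider a hard-wall wire $|y|<W/2$ with $U=0$ and ${\bf A}=(by,0)$, where $b=eB/\hbar>0$. Its modes are $e^{ikx}\chi(y)$, with $\chi$ real and normalised and
\begin{equation}
-\chi''+(k-by)^2\chi=E_n(k)\chi,\qquad \chi(\pm W/2)=0 .
\label{mode}
\end{equation}
Each $E_n(k)$ is even, with $E_n'(k)>0$ for $k>0$ and $E_n''(0)>0$ \cite{strip}. If $N$ subbands are occupied, there are $2N$ modes $j$ at the Fermi energy, with distinct wave numbers $\pm k_n$. Write $v=E_n'(k)=2\int(k-by)\chi^2dy$ and $P^\pm=\chi'(\pm W/2)^2$. A mode of unit flux has $|\phi|^2=P^\pm/|v|$ on the two walls.

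Two identities relate these quantities:
\begin{equation}
P^+-P^-=bv,\qquad \frac{\partial E_n}{\partial W}=-\frac{P^++P^-}2 .
\label{ids}
\end{equation}
For the first, multiply Eq.~(\ref{mode}) by $2\chi'$ and integrate by parts. For the second, differentiate Eq.~(\ref{mode}) with respect to $W$, multiply by $\chi$ and integrate, using $\partial_W\chi=\mp\chi'/2$ at $y=\pm W/2$. The first identity says that the walls balance the Lorentz force, and the second is Hadamard's formula. Relations of this kind are familiar for edge states \cite{edge}, and pressure arguments have been used for the weak-field Hall effect in crystals \cite{pressure}. The point here is that both identities involve exactly the weights that occur in the LCP.

The number of electrons per unit length is $n_L=(2/\pi)\sum_nk_n$. At fixed $E$ and $B$, Eq.~(\ref{ids}) gives $\partial k_n/\partial W=(P_n^++P_n^-)/2v_n$, where the label $n$ denotes the right-moving mode. Reversing $k$ exchanges $P^+$ and $P^-$. On either wall, therefore,
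\begin{equation}
\sum_j\frac{P_j^\pm}{|v_j|}=\sum_n\frac{P_n^++P_n^-}{v_n}
=\pi\frac{\partial n_L}{\partial W}.
\label{dos}
\end{equation}

Let the wire now be a lead of an arbitrary conductor. Reflections make the LCP oscillate along the walls. We denote by $\mu_\pm$ its mean along the wall $y=\pm W/2$ with weight $\nu(x)$. This is the phase-insensitive average of Ref.~\cite{gb97}. In a reflectionless wire the LCP does not depend on $x$, and no average is needed.

Evanescent modes, and interference terms between different $k_j$, drop out of the mean. The mean of $\nu_t$ is thus $\sum_j\tau_{jt}P_j^\pm/|v_j|$, where $\tau_{jt}$ is the flux that terminal $t$ feeds into mode $j$. Unitarity gives $\sum_t\tau_{jt}=1$. Writing $\mu^{(j)}=\sum_t\tau_{jt}\mu_t$, we obtain from Eqs.~(\ref{ids}) and (\ref{dos})
\[
\pi\frac{\partial n_L}{\partial W}\,(\mu_+-\mu_-)
=\sum_j\mu^{(j)}\frac{P_j^+-P_j^-}{|v_j|}
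=b\sum_j\mu^{(j)}\,{\rm sgn}\,v_j .
\]
The electron flux along the wire is $I/e=\pi^{-1}\sum_j\mu^{(j)}\,{\rm sgn}\,v_j$. Restoring units, we have our second result.

\emph{At every field, and every Fermi energy other than a threshold, the intrinsic Hall resistance of the wire is}
\begin{equation}
R_H=\frac{\mu_+-\mu_-}{eI}=\frac{B}{e\,(\partial n_L/\partial W)_{E,B}},
\label{hall}
\end{equation}
\emph{whatever conductor the wire is attached to.}

This is the classical formula with the mean density $n_L/W$ replaced by the equilibrium derivative $\partial n_L/\partial W$. In a ballistic wire, Eq.~(\ref{main}) shows that two slits on opposite walls measure it up to $O(a^2)$. The derivation holds for arbitrary $\mu^{(j)}$. Akera and Ando \cite{akera90} found that scattering affects $R_H$ by redistributing the current among the subbands. For point contacts on hard walls that mechanism is absent.

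Equation (\ref{hall}) can be written in terms of the single-mode form factors of Refs.~\cite{peeters,cb94}, which here are $F_n=(P_n^+-P_n^-)/(P_n^++P_n^-)$. By Eqs.~(\ref{ids}) and (\ref{dos}),
\begin{equation}
\frac1{R_H}=\frac{2e^2}{h}\sum_{n=1}^N\frac1{F_n}.
\label{harm}
\end{equation}
The total form factor is therefore the harmonic mean of the $F_n$. A non-zero solution of Eq.~(\ref{mode}) cannot have $\chi=\chi'=0$ at a wall, so $0<F_n<1$ and
\[
0<R_H<\frac{h}{2Ne^2}.
\]
Thus $R_H$ is never exactly quantised in a wire of finite width, and it never vanishes over a range of fields. When $E$ approaches the bottom of subband $N$ from above, $F_N=bv_N/(P_N^++P_N^-)$ vanishes as $[E-E_N(0)]^{1/2}$. The dips found numerically in Ref.~\cite{cb94} therefore reach zero, with a square-root law.

The dips are exactly compensated at other widths. The function $n_L(W)$ is continuous and increasing, is smooth between isolated thresholds, and vanishes for small $W$. Integrating Eq.~(\ref{hall}) at fixed $E$ and $B$, with $1/R_H=0$ for an empty wire, gives the sum rule
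\begin{equation}
\frac1W\int_0^W\frac{dW'}{R_H(W')}=\frac{en_s}{B},\qquad n_s=\frac{n_L(W)}W .
\label{sum}
\end{equation}
The Hall conductance averaged over widths is classical at every field.

As $B\to0$ we have $k_n=(\pi/W)(z^2-n^2)^{1/2}$, with $z=k_FW/\pi$. For non-integer $z$, Eq.~(\ref{hall}) then gives
\begin{equation}
\lim_{B\to0}\frac{R_H}B=\frac1{en^*},\qquad
n^*=\frac2{W^2}\sum_{1\le n<z}\frac{n^2}{(z^2-n^2)^{1/2}} .
\label{low}
\end{equation}
Reference~\cite{cb94} takes $W=100$~nm and $n_s=1.1\times10^{15}\,{\rm m}^{-2}$. The condition $n_sW^2=2\sum_n(z^2-n^2)^{1/2}=11$ gives $(z^2-9)^{1/2}\approx0.38$, and hence $n^*\approx4.7\,n_s$. The quenching reported there is thus a reduction of the initial slope to about $0.21$ of its classical value. It is caused by the barely occupied third subband, in agreement with the qualitative explanation in Ref.~\cite{cbquench}.

The accuracy of the plateaus also follows. Fix $E=b(2\gamma+1)$, with $\gamma>0$ not an integer, and let $W\to\infty$, so that $N=\lfloor\gamma\rfloor+1$. In the variable $\xi=\sqrt{2b}\,(y-k/b)$, Eq.~(\ref{mode}) is solved by the parabolic cylinder functions $D_\gamma(\pm\xi)$. Let the walls be at $\xi_\pm$. The boundary conditions, and the constancy of the Wronskian of $\chi$ with $D_\gamma(\xi)$, give
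\[
D_\gamma(-\xi_+)=D_\gamma(\xi_+)\frac{D_\gamma(-\xi_-)}{D_\gamma(\xi_-)},
\qquad \frac{P^-}{P^+}=\frac{D_\gamma(\xi_+)^2}{D_\gamma(\xi_-)^2}.
\]
For large $s$, $D_\gamma(s)\sim s^\gamma e^{-s^2/4}$ and $D_\gamma(-s)\sim\sqrt{2\pi}\,s^{-\gamma-1}e^{s^2/4}/\Gamma(-\gamma)$. Each of the $N$ simple real zeros $\zeta_n$ of $D_\gamma(-\xi)$ therefore yields one right-moving mode, with $\xi_+-\zeta_n$ exponentially small in $W^2$. Hence
\begin{equation}
\frac1{F_n}-1\sim\frac{\Gamma(-\gamma)^2D_\gamma(\zeta_n)^2}{\pi}\,
s_n^{2\gamma+2}e^{-s_n^2/2},\qquad s_n=\sqrt{2b}\,W-\zeta_n .
\label{plateau}
\end{equation}
By Eq.~(\ref{harm}), the sum of these terms is the deviation of $h/(2e^2R_H)$ from $N$.

The ballistic wire also shows that the rate in Eq.~(\ref{main}) is optimal. Take $N=1$, and put one slit on the upper wall, opening into a probe with no field inside it. Time-reversal symmetry of the probe makes $\beta$ real. In the wall gauge, the states from the source and the drain vary as $e^{iqx}$ with $q_{s,d}=\pm k_1-bW/2$. Thus $\sigma_t=-2c_2q_t^2\nu_t$, while $\nu_{s,d}/\nu=(1\pm F_1)/2$. Equation (\ref{second}) becomes
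\begin{equation}
\frac{\mu_l-\mu_+}{\mu_s-\mu_d}=c_2\,a^2k_1bW\,(1-F_1^2)+O\big(a^3\ln(r_0/a)\big).
\label{sharp}
\end{equation}
Since $c_2$ is bounded away from zero, no barrier removes this error. An infinitely high barrier makes it $4/3$ times as large as it is with no barrier. A tunnel barrier is therefore neither necessary nor sufficient for measuring the LCP.

Finally, Eq.~(\ref{hall}) extends beyond linear response. At finite bias we define $\mu_\pm$ as the reading of an ideal point probe \cite{gb98} at temperature $T$, with a coupling independent of energy. We average along the wall as before. If mode $j$ has an arbitrary occupation $\vartheta_j(E)$, and $n_F$ is the Fermi function, the condition of zero probe current is
\[
\int dE\sum_j\frac{P_j^\pm}{|v_j|}\,\big[\vartheta_j(E)-n_F(E-\mu_\pm)\big]=0 .
\]
By Eq.~(\ref{dos}), the term containing $n_F$ is $\pi\Pi(\mu_\pm,T)$, where
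\[
\Pi(\mu,T)=\int dE\,n_F(E-\mu)\,\frac{\partial n_L(E)}{\partial W}
\]
is the equilibrium pressure on a wall. We subtract the two conditions and use Eq.~(\ref{ids}) together with $I/e=\pi^{-1}\int dE\sum_j\vartheta_j\,{\rm sgn}\,v_j$. This gives, at any bias and temperature,
\begin{equation}
\Pi(\mu_+,T)-\Pi(\mu_-,T)=BI .
\label{nonlinear}
\end{equation}

In summary, a probe attached through a small opening measures the LCP of a general coherent conductor with the optimal error $O(a^2)$, with or without a tunnel barrier. In a hard-wall wire the Hall resistance so measured is $B/(e\,\partial n_L/\partial W)$. This one formula gives the reduced low-field slope, the dips and the plateaus that were previously computed numerically. The probe estimates allow a fixed self-consistent potential, but they do not cover correlations and are not uniform at thresholds. The Hall laws assume a flat potential between the walls, since a potential $U(y)$ adds the force $-\int U'\chi^2dy$ to the right-hand side of the first identity in Eq.~(\ref{ids}).

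\end{document}
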